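\documentclass[english]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\dmu{\,d\mu}
\newcommand\dnu{\,d\nu}
\newcommand\dt{\,dt}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
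\numberwithin{equation}{section}

\title[Intrinsic Harnack inequalities and separable solutions]{Intrinsic parabolic Harnack inequalities and Poincar\'e inequalities: a short proof by separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Elenius states that, in a complete geodesic space with a doubling measure, the intrinsic parabolic Harnack inequality for a doubly nonlinear equation of slow diffusion type is equivalent to a Poincar\'e inequality. We give a short proof of both implications. The Harnack inequality is derived from one differential inequality and one De Giorgi iteration. For the converse we apply the Harnack inequality only to solutions with separated variables. No evolution problem has to be solved, and the compactness assumption of the original theorem is not needed.
\end{abstract}

\maketitle

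\section{Introduction}

By the work of Grigor'yan \cite{Grigoryan} and Saloff-Coste \cite{SaloffCoste}, the heat equation on a complete Riemannian manifold satisfies a parabolic Harnack inequality exactly when the volume is doubling and a Poincar\'e inequality holds. Nonlinear versions of this theorem have recently been found for the equation
\begin{equation}\label{eq:PDE}
\partial_t(|u|^{q-1}u)-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0,\qquad 1<p<\infty,\quad q>0,
\end{equation}
in metric measure spaces. Elenius and Kinnunen \cite{EK} treated the homogeneous case $q+1=p$, and Elenius \cite{Elenius} the slow diffusion range $q+1<p$. In this range the Harnack inequality is intrinsic: a value $k$ of the solution gives a lower bound at distance $r$ after a time of order $k^{q+1-p}r^p$. Inequalities of this kind were proved in \cite{DGV,BHSS} in Euclidean spaces and, for $q=1$, in \cite{Heran} in metric spaces.

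The purpose of this paper is to give a short proof of \cite[Theorem 1.1]{Elenius} in the following form. The original statement also assumes a Rellich--Kondrachov property of the space when $q\ne1$.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $0<q<p-1$. Let $(X,d)$ be a complete geodesic space and $\mu$ a doubling measure on $X$. The following are equivalent.
\begin{itemize}
\item[(1)] The space supports a $(1,p)$-Poincar\'e inequality (Definition \ref{def:PI}).
\item[(2)] The space supports the intrinsic parabolic Harnack inequality (Definition \ref{def:PHI}).
\end{itemize}
The constants in each condition depend only on those in the other, on $p$ and $q$, and on the doubling constant.
\end{theorem}

The implication $(1)\Rightarrow(2)$ is proved in Section \ref{sec:forward}. Its outline is that of DiBenedetto, Gianazza and Vespri \cite{DGV}. In particular, the exponential change of variables in the expansion of positivity is theirs, and the selection of a point where the solution is large goes back to Landis and to Krylov and Safonov; see also \cite{Kuusi} and the survey \cite{DMV}. We shorten the argument in three places. First, a single iteration gives local boundedness and the De Giorgi lemmas from above and from below, for all $q$ at once. Second, the propagation of positivity in measure and the shrinking of level sets are both obtained by integrating the energy inequality, without the annular decay property and the Keith--Zhong theorem used in \cite{Elenius}. Third, we state the expansion of positivity for all later times, so that it can be iterated with a fixed time origin and no waiting times have to be summed or adjusted.

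The main change is in the implication $(2)\Rightarrow(1)$. In \cite{Elenius} a Poincar\'e inequality for functions with zero boundary values is deduced from the decay of solutions to a Cauchy problem. Their construction uses minimizing movements, reflexivity of the Sobolev space and a compactness theorem. In Sections \ref{sec:separable} and \ref{sec:converse} we use instead the solutions
\[
u(x,t)=\Bigl(1-\frac{m\lambda t}{q}\Bigr)^{-1/m}v(x),\qquad
\operatorname{div}(|\nabla v|^{p-2}\nabla v)=\lambda v^q,\qquad m=p-1-q.
\]
Such blow-up solutions are classical for the porous medium equation \cite{Vazquez}. The profile $v$ minimizes a convex functional, so its existence is elementary. For a suitable $\lambda$ the Harnack inequality makes $v$ comparable to a constant on a given ball. Testing the equation for $v$ then gives the inequality for zero boundary values.

It remains to pass to the full Poincar\'e inequality by means of the elliptic Harnack inequality. This step is due to Hebisch and Saloff-Coste \cite{HSC} in the linear case and to \cite[Theorem 7.6]{EK} in general; see also Yang \cite{Yang}. We prove it again, using the harmonic replacement and the median as in \cite{EK}. Truncating at the median before the replacement makes the H\"older estimate and the absorption argument of \cite{EK,Yang} unnecessary.

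The only results used without proof are the standard facts about Sobolev spaces listed in Section \ref{sec:prelim}. We do not address the question, raised in \cite{Elenius}, whether (2) implies the doubling condition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Standing assumptions}
Throughout, $1<p<\infty$, $q>0$ and
\[
m=p-1-q>0.
\]
The space $(X,d)$ is complete and geodesic, and $\mu$ is a Borel measure such that
\[
0<\mu(B(x,2r))\le c_\mu\,\mu(B(x,r))<\infty
\]
for all open balls. Thus $X$ is connected and separable, and closed balls are compact. We write $B_r=B(x_0,r)$ when the center is fixed. The product of $\mu$ and Lebesgue measure is $\nu$, averages are denoted by $f_B=\dashint_Bf\dmu$, and $s_\pm=\max\{\pm s,0\}$. A \emph{cutoff function} in an open set $\Omega$ is a Lipschitz function $\eta\colon X\to[0,1]$ with compact support in $\Omega$.

\subsection{Upper gradients and Sobolev spaces}
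We denote by $N^{1,p}(\Omega)$ the Newton--Sobolev space and by $g_f$ the minimal $p$-weak upper gradient of $f$. We use the usual calculus rules \cite[Chapter 2]{BB}: the map $f\mapsto g_f$ is subadditive and absolutely homogeneous, the product and chain rules hold as inequalities, and $g_f=g_h$ almost everywhere on a set where $f-h$ is constant. These rules also show that truncation and multiplication by a cutoff function are continuous in $N^{1,p}$.

Let $v\ge0$ belong to $N^{1,p}(\Omega)$, let $\eta$ be a cutoff function and let $0\le a\le1$. Then $g_{(1-a\eta^p)v}\le(1-a\eta^p)g_v+a\eta^p\,(pvg_\eta/\eta)$ on $\{\eta>0\}$, and the convexity of $s\mapsto s^p$ gives the familiar inequality
\begin{equation}\label{eq:convex}
g_{(1-a\eta^p)v}^p-g_v^p\le a\,(p^pv^pg_\eta^p-\eta^pg_v^p)\quad\text{a.e.\ in }\Omega.
\end{equation}

We also use lower semicontinuity of the energy \cite[Section 7.3]{HKST}. Every bounded sequence in $N^{1,p}(X)$ has a subsequence $(f_j)$ that converges weakly in $L^p(X)$ to some $f\in N^{1,p}(X)$, and
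\begin{equation}\label{eq:lsc}
\int_Xg_f^p\dmu\le\liminf_{j\to\infty}\int_Xg_{f_j}^p\dmu.
\end{equation}
This is a consequence of Mazur's lemma in $L^p$ and requires no Poincar\'e inequality.

\subsection{Poincar\'e inequalities}
\begin{definition}\label{def:PI}
The space supports a \emph{$(1,p)$-Poincar\'e inequality} if there are $c_P>0$ and $\Lambda\ge1$ such that
\[
\dashint_{B_r}|f-f_{B_r}|\dmu\le c_P\,r\Bigl(\dashint_{B_{\Lambda r}}g_f^p\dmu\Bigr)^{1/p}
\]
for all balls $B_r$ and all $f\in N^{1,p}(B_{\Lambda r})$.
\end{definition}

Under the standing assumptions this implies the Sobolev--Poincar\'e inequality, see \cite{HK} or \cite[Theorem 9.1.15]{HKST}. That is, there are $p^*>p$ and $C$, depending only on $p,c_\mu,c_P,\Lambda$, such that
\begin{equation}\label{eq:SP}
\Bigl(\dashint_{B_r}|f-f_{B_r}|^{p^*}\dmu\Bigr)^{1/p^*}\le Cr\Bigl(\dashint_{B_r}g_f^p\dmu\Bigr)^{1/p}
\end{equation}
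for all balls $B_r$ and all $f\in N^{1,p}(B_r)$. If $f\ge0$ vanishes on $E\subset B_r$, then $\mu(E)f_{B_r}\le\int_{B_r}|f-f_{B_r}|\dmu$, and so
\begin{equation}\label{eq:zero}
\frac{\mu(E)}{\mu(B_r)}\,\dashint_{B_r}f\dmu\le Cr\Bigl(\dashint_{B_r}g_f^p\dmu\Bigr)^{1/p}.
\end{equation}

\section{Doubly nonlinear equations}

\subsection{Solutions and scaling}
The next two definitions are those of \cite{Elenius}. Let $\Omega\subset X$ be open and let $I$ be a bounded open interval.

\begin{definition}
A nonnegative function $u\in L^p(I;N^{1,p}(\Omega))\cap L^{q+1}(\Omega\times I)$ is a \emph{solution} of \eqref{eq:PDE} in $\Omega\times I$ if
\begin{equation}\label{eq:sol}
p\int_{\Omega\times I}u^q\,\partial_t\varphi\dnu\le\int_{\Omega\times I}(g_{u+\varphi}^p-g_u^p)\dnu
\end{equation}
whenever $\varphi\in L^p(I;N^{1,p}(\Omega))$ has compact support in $\Omega\times I$ and $\partial_t\varphi\in L^{q+1}(\Omega\times I)$.
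\end{definition}

\begin{definition}\label{def:PHI}
The space supports the \emph{intrinsic parabolic Harnack inequality} if there are $c_1,c_2>0$ such that the following holds for every nonnegative solution $u$ in any $\Omega\times I$ and almost every $(x_0,t_0)$ with $u(x_0,t_0)>0$. Set $\theta=c_1u(x_0,t_0)^{-m}$. If $r>0$ and $B(x_0,4r)\times(t_0-\theta(4r)^p,t_0+\theta(4r)^p)\subset\Omega\times I$, then
\[
u(x_0,t_0)\le c_2\essinf_{B(x_0,r)\times(t_0+\theta r^p/2,\;t_0+\theta r^p)}u.
\]
\end{definition}

Solutions restrict to solutions in subcylinders. If $u$ is a solution and $k,r,a>0$, then
\begin{equation}\label{eq:scaling}
k^{-1}u(x,t_0+k^{-m}r^pt)\quad\text{is a solution in the space }(X,d/r,a\mu).
\end{equation}
The new space has the same doubling, Poincar\'e and Harnack constants. We use this to normalize a level, a radius and the measure of a ball.

\subsection{Energy estimate}
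For $s\ge0$ let
\[
G_\pm(s)=\pm pq\int_1^s\sigma^{q-1}(\sigma-1)_\pm\,d\sigma.
\]
As a function of $s^q$, this is convex with derivative $\pm p(s-1)_\pm$. With $v=(s-1)_\pm$ and $c=c(p,q)>0$ we have
\begin{equation}\label{eq:G}
c\min\{v,1\}^2\le G_\pm(s)\le p(1+v)^p\chi_{\{v>0\}}.
\end{equation}
For the lower bound, integrate only over $|\sigma-1|\le\frac12\min\{v,1\}$. The upper bound follows from $G_+(s)\le ps^{q+1}$ and $G_-\le p$.

\begin{lemma}\label{lem:energy}
Let $u$ be a nonnegative solution in $B\times I$, where $B$ is a ball. Let $\eta$ be a cutoff function in $B$, let $k>0$, and set $v=(u/k-1)_\pm$. Then
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int_BG_\pm(u/k)\,\eta^p\dmu+k^m\int_Bg_v^p\,\eta^p\dmu\le p^pk^m\int_Bv^pg_\eta^p\dmu
\end{equation}
in the sense of distributions on $I$. For the minus sign, $k$ may be any smooth positive nonincreasing function of $t$.
\end{lemma}

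\begin{proof}
We handle the time derivative by convexity, as in \cite{AL}. Write $G=G_\pm$ and $y(t)=\int_BG(u/k)\eta^p\dmu$. Let $0\le\zeta\in C_c^\infty(I)$. After multiplying $\zeta$ by a constant we may assume that $a=\zeta k^{-q-1}\le1$. Set
\[
\psi=\mp\zeta k^{-q}\eta^pv,\qquad\psi_h(t)=\frac1h\int_t^{t+h}\psi(s)\,ds.
\]
For small $h>0$ the function $\psi_h$ is admissible in \eqref{eq:sol}, since $q+1<p$. Moreover, $\psi_h\to\psi$ in $L^p(I;N^{1,p}(B))$ as $h\to0$. By convexity,
\[
p\bigl(u(t-h)^q-u(t)^q\bigr)\psi(t)\ge\zeta(t)\eta^p\Bigl[G\Bigl(\frac{u(t)}{k(t)}\Bigr)-G\Bigl(\frac{u(t-h)}{k(t)}\Bigr)\Bigr].
\]
We may replace the last $k(t)$ by $k(t-h)$, because either $k$ is constant or both $k$ and $G$ are nonincreasing. Hence
\[
p\int u^q\partial_t\psi_h\dnu=\frac ph\int\bigl(u(t-h)^q-u(t)^q\bigr)\psi(t)\dnu\ge\int\zeta(t)\frac{y(t)-y(t-h)}{h}\dt,
\]
and letting $h\to0$ in \eqref{eq:sol} gives $-\int\zeta'y\dt\le\int(g_{u+\psi}^p-g_u^p)\dnu$. On $\{v=0\}$ we have $\psi=0$. On $\{v>0\}$ we have $u=k\pm kv$ and $u+\psi=k\pm k(1-a\eta^p)v$. Since $ak^p=\zeta k^m$, inequality \eqref{eq:convex} yields
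\[
g_{u+\psi}^p-g_u^p\le\zeta k^m(p^pv^pg_\eta^p-\eta^pg_v^p),
\]
and \eqref{eq:energy} follows.
\end{proof}

Let $DG_\pm(B\times I)$ be the class of nonnegative $u\in L^p(I;N^{1,p}(B))$ that satisfy \eqref{eq:energy}, with the given sign, for all cutoff functions and all constants $k>0$. These classes are invariant under the scaling \eqref{eq:scaling}, and nonnegative solutions belong to both.

\begin{corollary}\label{cor:exp}
If $u$ is a nonnegative solution in $B\times(1,T)$, then $w(x,\tau)=e^{\tau/m}u(x,e^\tau)$ belongs to $DG_-(B\times(0,\log T))$.
\end{corollary}

\begin{proof}
Given $\ell>0$, apply Lemma \ref{lem:energy} with $k(t)=\ell t^{-1/m}$. For $t=e^\tau$ we have $u/k=w/\ell$ and $k^m\dt=\ell^m\,d\tau$.
\end{proof}

\section{The Poincar\'e inequality implies the Harnack inequality}\label{sec:forward}

In this section the space supports a $(1,p)$-Poincar\'e inequality. Unless otherwise indicated, constants depend only on $p,q,c_\mu,c_P,\Lambda$.

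\subsection{A De Giorgi lemma}
A \emph{cylinder of level $k$ and radius $r$} is a set $Q=B(x,r)\times I$ with $|I|=k^{-m}r^p$. Its center is $(x,t)$, where $t$ is the midpoint of $I$. We write $Q'=B(x,2r/3)\times I'$, where the open interval $I'$ consists of the last two thirds of $I$. Note that $Q'$ is a neighborhood of the center.

\begin{lemma}\label{lem:DG}
There is $0<\varepsilon<1$ with the following property. If $Q$ is a cylinder of level $k$, $u\in DG_\pm(Q)$ and
\[
\dashint_Q(u/k-1)_\pm^p\dnu\le\varepsilon,
\]
then $(u/k-1)_\pm\le\frac12$ almost everywhere in $Q'$.
\end{lemma}

\begin{proof}
By scaling, let $k=1$, $Q=B_1\times(0,1)$ and $\mu(B_1)=1$. For $n\ge0$ set
\begin{gather*}
r_n=\tfrac13(2+2^{-n}),\qquad Q_n=B_{r_n}\times(1-r_n,1),\qquad k_n=1\pm\tfrac12(1-2^{-n}),\\
v_n=(u/k_n-1)_\pm,\qquad Y_n=\int_{Q_n}v_n^p\dnu.
\end{gather*}
Then $v_{n+1}\le v_n$, and $v_n\ge2^{-n-3}$ wherever $v_{n+1}>0$. So \eqref{eq:G} gives
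\[
C^{-1}4^{-n}\chi_{\{v_{n+2}>0\}}\le G_\pm(u/k_{n+1})\le C2^{np}v_n^p.
\]
Apply \eqref{eq:energy} at the level $k_{n+1}$, with a $C2^n$-Lipschitz cutoff function in $B_{r_n}$ that equals $1$ on $B_{r_{n+1}}$. Multiply by a smooth $C2^n$-Lipschitz function of $t$ that increases from $0$ to $1$ inside $(1-r_n,1-r_{n+1})$, and integrate. We obtain
\[
4^{-n}\esssup_{1-r_{n+1}<t<1}\mu(E_t)+\int_{Q_{n+1}}\bigl(g_{v_{n+1}}^p+v_{n+1}^p\bigr)\dnu\le C4^{np}Y_n,
\]
where $E_t=\{v_{n+2}(t)>0\}\cap B_{r_{n+1}}$. Let $\sigma=1-p/p^*$. By H\"older's inequality and \eqref{eq:SP},
\[
Y_{n+2}\le\int_{1-r_{n+1}}^1\mu(E_t)^\sigma\Bigl(\int_{B_{r_{n+1}}}v_{n+1}^{p^*}\dmu\Bigr)^{p/p^*}\dt\le A^{n+1}Y_n^{1+\sigma}
\]
with a constant $A>1$. Take $\varepsilon=A^{-(\sigma+2)/\sigma^2}$. Induction gives $Y_n\le\varepsilon A^{-n/\sigma}$ for even $n$, and the claim follows as $n\to\infty$.
\end{proof}

\subsection{Expansion of positivity}
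Fix a center for the balls and a time origin. We say that $u$ satisfies $P(r,k,\alpha)$ if
\[
\mu(\{u(t)\ge k\}\cap B_r)\ge\alpha\mu(B_r)
\]
for all $t$ in a subset of $(0,k^{-m}r^p)$ of positive measure.

\begin{proposition}\label{prop:expansion}
For $0<\alpha\le1$ there are $b=b(\alpha)>1$ and $\omega=\omega(\alpha)$, $\gamma=\gamma(\alpha)$ in $(0,1)$ with the following property. Let $u$ be a nonnegative solution in $B_{4r}\times(0,T)$ that satisfies $P(r,k,\alpha)$, where $k^{-m}r^p\le T$. Then
\begin{equation}\label{eq:lower}
u(x,t)\ge\omega\,(r^p/t)^{1/m}\quad\text{for a.e.\ $(x,t)$ with $x\in B_{2r}$ and $bk^{-m}r^p<t<T$.}
\end{equation}
If $(\gamma k)^{-m}(2r)^p\le T$, then $u$ also satisfies $P(2r,\gamma k,1)$.
\end{proposition}

\begin{proof}
By scaling, let $r=k=\mu(B_1)=1$. We may assume $T>1$. Let $w$ be as in Corollary \ref{cor:exp}.

\emph{Step 1: propagation in measure.} The function $F=G_-(0)-G_-$ satisfies $0\le F(s)\le p\min\{s,1\}^q$, and $F(s)=p/(q+1)\ge1$ for $s\ge1$. Let $\eta$ be a $1$-Lipschitz cutoff function in $B_3$ that equals $1$ on $B_1$, and let $0<\ell\le1$. By \eqref{eq:energy}, the derivative of $\int F(u/\ell)\eta^p\dmu$ is at least $-C\ell^m$. This integral is at least $\alpha$ on a subset of $(0,1)$ of positive measure. Hence, for almost every $t\in(1,T)$,
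\[
\int_{B_3}F(u(t)/\ell)\dmu\ge\alpha-C\ell^mt.
\]
One null set of times serves for all rational $\ell$, and then by continuity for all $\ell\in(0,1]$. Take $\ell=\delta t^{-1/m}$, where $\delta=\delta(\alpha)\in(0,1)$ satisfies $C\delta^m\le\alpha/2$. For almost every $\tau\in(0,\log T)$ and any $k_0>0$ we get
\[
\frac\alpha2\le\int_{B_3}F(w(\tau)/\delta)\dmu\le p\,(k_0/\delta)^q\mu(B_3)+p\,\mu(\{w(\tau)>k_0\}\cap B_3).
\]
Thus there is $k_0=k_0(\alpha)\in(0,1)$ such that
\begin{equation}\label{eq:measure}
\mu(\{w(\tau)>k_0\}\cap B_3)\ge\frac{\alpha}{4p}\quad\text{for a.e.\ }\tau\in(0,\log T).
\end{equation}

\emph{Step 2: the pointwise bound.} Let $k_j=2^{-j}k_0$ and $v_j=(1-w/k_j)_+$. For an integer $n\ge1$ to be chosen, let $Q=B_3\times I$ be any cylinder of level $k_n$ with $I\subset(0,\log T)$. Integrate \eqref{eq:energy} for $w$ over $I$, with a $2$-Lipschitz cutoff function in $B_4$ that equals $1$ on $B_3$. Since $G_-\le p$, $v_j\le1$ and $|I|=3^pk_n^{-m}$, we obtain
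\[
\dashint_Qg_{v_j}^p\dnu\le C\Bigl(\frac{k_j^{-m}}{|I|}+1\Bigr)\le C,\qquad 0\le j\le n.
\]
Consider the following discrete version of Moser's logarithm:
\[
L=\sum_{j=0}^{n-1}\min\{2v_j,1\}.
\]
The upper gradient of the $j$th term vanishes outside $\{k_{j+1}<w<k_j\}$. These sets are disjoint, so $\dashint_Qg_L^p\dnu\le Cn$. Also $L=0$ on $\{w>k_0\}$ and $L=n$ on $\{v_n>0\}$. Using \eqref{eq:zero} and \eqref{eq:measure} on each time slice, and then Jensen's inequality, we find that
\[
\dashint_Qv_n^p\dnu\le\frac1n\,\dashint_QL\dnu\le\frac C\alpha\,n^{\frac1p-1}.
\]
Choose $n=n(\alpha)$ so that the right side is at most $\varepsilon$. Lemma \ref{lem:DG} gives $w\ge k_n/2$ almost everywhere in $Q'$. Varying $I$, we obtain this bound almost everywhere on the set where $x\in B_2$ and $3^pk_n^{-m}<\tau<\log T$. This is \eqref{eq:lower} with $\omega=k_n/2$ and $b=\exp(3^pk_n^{-m})$.

Finally, let $\gamma=(2b)^{-1/m}\omega$, so that $2b\le\gamma^{-m}2^p$. If $\gamma^{-m}2^p\le T$, then \eqref{eq:lower} gives $u\ge\gamma$ almost everywhere in $B_2\times(b,2b)$, and $P(2,\gamma,1)$ follows.
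\end{proof}

\begin{remark}
The change of variables is used to have \eqref{eq:measure} at a fixed level for arbitrarily long times. The proof of \cite[Lemma 4.3]{Elenius} does not use it, and infers the measure bound at the higher levels from the one at the lowest level. We could not justify that step, since superlevel sets shrink as the level increases.
\end{remark}

\subsection{Parabolic Harnack inequality}
\begin{theorem}\label{thm:forward}
A $(1,p)$-Poincar\'e inequality implies the intrinsic parabolic Harnack inequality, with $c_1$ and $c_2$ depending only on $p,q,c_\mu,c_P,\Lambda$.
\end{theorem}

\begin{proof}
Using the constants of Lemma \ref{lem:DG} and Proposition \ref{prop:expansion}, define $\beta,\alpha,\kappa,T,c_1$, in this order, by
\begin{gather*}
2^{-\beta}=\gamma(1),\qquad\alpha=2^{-p(\beta+2)}\varepsilon,\qquad\kappa=6^{-\beta}\gamma(\alpha),\\
T=2+2b(1)\kappa^{-m},\qquad c_1=4^mT.
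\end{gather*}
Let $u$ be a nonnegative solution. Call a point $z$ \emph{regular} if $u(z)$ is finite and $u(z)\le\esssup_Uu$ for every neighborhood $U$ of $z$. Almost every point is regular, since the topology has a countable base. If $z$ is regular, $u(z)=2k>0$, and $Q$ is a cylinder of level $k$ in the domain with center $z$, then
\begin{equation}\label{eq:large}
\dashint_Q(u/k-1)_+^p\dnu>\varepsilon.
\end{equation}
Otherwise Lemma \ref{lem:DG} would give $u\le3k/2$ almost everywhere near $z$.

Let $(x_0,t_0)$ be a regular point with $u(x_0,t_0)>0$, and let $r$ be as in Definition \ref{def:PHI}. By scaling, let $t_0=0$, $r=1$ and $u(x_0,0)=4$. Then $u$ is a solution in $B(x_0,4)\times(-T,T)$, and we have to bound it from below by a positive constant in $B(x_0,1)\times(T/2,T)$.

Set $\delta(x,t)=1-2\max\{d(x,x_0),|t|\}$ and $D=\{\delta>0\}$. If $z\in D$ is regular and $u(z)=2k\ge2$, then \eqref{eq:large} with radius $1$ gives
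\[
\varepsilon\,k^{q+1}\mu(B(x_0,\tfrac12))\le\int_{B(x_0,2)\times(-1,1)}u^p\dnu.
\]
So $u$ is essentially bounded in $D$. Since $(x_0,0)$ is regular, the number $N=\esssup_D\delta^\beta u$ satisfies $4\le N<\infty$. Choose a regular point $z_1=(x_1,t_1)\in D$ with $\delta(z_1)^\beta u(z_1)>N/2$. With $\delta_1=\delta(z_1)$ and $k=u(z_1)/2$ we have
\[
k\ge\tfrac14N\delta_1^{-\beta}\ge\delta_1^{-\beta}\ge1.
\]
Let $n\ge2$ be the integer for which $\rho=\frac342^{-n}$ lies in $(\delta_1/8,\delta_1/4]$, and let $Q$ be the cylinder of level $k$ and radius $\rho$ centered at $z_1$. Since $k^{-m}\rho^p\le\rho$, we have $\delta\ge\delta_1/2$ in $Q$. Therefore $u\le2^\beta N\delta_1^{-\beta}\le2^{\beta+2}k$ almost everywhere in $Q$, and \eqref{eq:large} yields
\[
\nu(\{u>k\}\cap Q)>\alpha\,\nu(Q).
\]

Take $x_1$ as the center and the initial time $s\in[-\frac12,\frac12]$ of $Q$ as the time origin. By Fubini's theorem $u$ satisfies $P(\rho,k,\alpha)$. For $1\le j\le n$ let $k_j=\gamma(\alpha)\gamma(1)^{j-1}k$. As $2^{-n}>\delta_1/6$,
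\[
k_j\ge\gamma(\alpha)\,(2^{-n}/\delta_1)^\beta\ge\kappa.
\]
Hence $k_j^{-m}(2^j\rho)^p\le\kappa^{-m}\le T-s$. Also $B(x_1,4\cdot2^j\rho)\subset B(x_1,3)\subset B(x_0,4)$. So Proposition \ref{prop:expansion} gives $P(2^j\rho,k_j,1)$ successively for $j=1,\dots,n$. Applying \eqref{eq:lower} to the last of these, $P(\frac34,k_n,1)$, we conclude that
\[
u\ge\omega(1)\Bigl(\frac{(3/4)^p}{T+1}\Bigr)^{1/m}\quad\text{a.e.\ in }B(x_1,\tfrac32)\times\bigl(s+b(1)\kappa^{-m},T\bigr).
\]
This set contains $B(x_0,1)\times(T/2,T)$.
\end{proof}

\section{Existence of separable solutions}\label{sec:separable}

This section uses neither a Poincar\'e nor a Harnack inequality. For a ball $B$, let $N_0(B)$ be the space of those $\varphi\in N^{1,p}(X)$ that vanish almost everywhere outside $B$. For such functions $g_\varphi=0$ almost everywhere outside $B$. For $\lambda\ge0$ set
\[
J_\lambda(v)=\int_B\Bigl(g_v^p+\frac{p\lambda}{q+1}|v|^{q+1}\Bigr)\dmu.
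\]

\begin{definition}
A nonnegative $v\in N^{1,p}(X)$ is a \emph{$\lambda$-minimizer} in $B$ if $J_\lambda(v)\le J_\lambda(v+\varphi)$ for all $\varphi\in N_0(B)$.
\end{definition}

\begin{lemma}\label{lem:existence}
Let $f\in N^{1,p}(X)$ with $0\le f\le M<\infty$, and let $\mathcal K=\{v\in f+N_0(B):0\le v\le M\}$. For every $\lambda\ge0$ the set $\mathcal K$ contains a $\lambda$-minimizer in $B$, which is unique if $\lambda>0$. If $\lambda_j\to\lambda$ and $v_j\in\mathcal K$ are $\lambda_j$-minimizers, then a subsequence converges weakly in $L^p(X)$ to a $\lambda$-minimizer in $\mathcal K$.
\end{lemma}

\begin{proof}
Truncation at $0$ and $M$ does not increase $J_\lambda$, so it suffices to minimize over $\mathcal K$. A minimizing sequence in $\mathcal K$ is bounded in $N^{1,p}(X)$. By \eqref{eq:lsc} and the weak lower semicontinuity of the $L^{q+1}(B)$ norm, a subsequence converges weakly in $L^p(X)$ to a minimizer. For $\lambda>0$ the functional is strictly convex. Finally, $J_{\lambda_j}-J_\lambda\to0$ uniformly on $\mathcal K$, so $(v_j)$ is a minimizing sequence for $J_\lambda$.
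\end{proof}

\begin{lemma}\label{lem:separable}
Let $v$ be a $\lambda$-minimizer in $B$. Then
\begin{equation}\label{eq:EL}
-p\lambda\int_Bv^q\varphi\dmu\le\int_B(g_{v+\varphi}^p-g_v^p)\dmu\quad\text{for all }\varphi\in N_0(B).
\end{equation}
Let $T>0$ with $2m\lambda T\le q$, and let $a(t)=(1-m\lambda t/q)^{-1/m}$. Then $\frac12\le a^m\le2$ on $(-T,T)$, and $u(x,t)=a(t)v(x)$ is a solution in $B\times(-T,T)$.
\end{lemma}

\begin{proof}
For $0<h<1$, convexity gives $g_{v+h\varphi}^p-g_v^p\le h(g_{v+\varphi}^p-g_v^p)$. Insert this in $J_\lambda(v)\le J_\lambda(v+h\varphi)$, divide by $h$ and let $h\to0$ to obtain \eqref{eq:EL}.

The bounds for $a$ are clear, and $(a^q)'=\lambda a^{p-1}$. Let $\varphi$ be a test function for \eqref{eq:sol}. For almost every $t$, the zero extension of $\varphi(t)$ lies in $N_0(B)$. Apply \eqref{eq:EL} to $\varphi(t)/a(t)$ and multiply by $a(t)^p$ to get
\[
-p\int_B\partial_t(u^q)\,\varphi\dmu\le\int_B(g_{u+\varphi}^p-g_u^p)\dmu.
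\]
Integrating in $t$, and by parts on the left, gives \eqref{eq:sol}.
\end{proof}

\section{The Harnack inequality implies the Poincar\'e inequality}\label{sec:converse}

In this section the space supports the intrinsic parabolic Harnack inequality, and constants depend only on $p,q,c_\mu,c_1,c_2$. We first record what the inequality says about separable solutions.

\begin{lemma}\label{lem:elliptic}
Let $K=8^{p+1}mc_1/q$ and $H=4^{1/m}c_2$. Let $v$ be a $\lambda$-minimizer in $B_{9r}$ and $M=\esssup_{B_r}v$. If $\lambda=0$ or $M^m>K\lambda r^p$, then
\[
M\le H\essinf_{B_r}v.
\]
\end{lemma}

\begin{proof}
We may assume $M>0$. Let $0<k<M$ with $k^m>K\lambda r^p$, and set $T=4c_1k^{-m}(8r)^p$. Then $2m\lambda T\le q$, so Lemma \ref{lem:separable} provides the solution $u=av$ in $B_{9r}\times(-T,T)$. The points $(x,t)$ with $x\in B_r$, $v(x)>k$ and $|t|<T/2$ form a set of positive measure. At each of them
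\[
c_1u(x,t)^{-m}(8r)^p\le T/2\quad\text{and}\quad B_r\subset B(x,2r)\subset B(x,8r)\subset B_{9r}.
\]
Thus the Harnack inequality with radius $2r$ applies at one of them, and
\[
2^{-1/m}k\le u(x,t)\le2^{1/m}c_2\essinf_{B_r}v.
\]
Now let $k\to M$.
\end{proof}

\begin{proposition}\label{prop:zero}
If $0<r\le\diam(X)/40$ and $\varphi\in N_0(B_r)$, then
\[
\dashint_{B_r}|\varphi|\dmu\le Cr\Bigl(\dashint_{B_r}g_\varphi^p\dmu\Bigr)^{1/p}.
\]
\end{proposition}

\begin{proof}
By scaling, let $r=\mu(B_1)=1$. Since $\diam(X)\ge40$, the set $X\setminus B_{18}$ contains a ball. Fix a cutoff function $f$ that equals $1$ on $B_{18}$. For $\lambda\ge0$ let $v_\lambda\in f+N_0(B_{18})$ be a $\lambda$-minimizer in $B_{18}$ with $0\le v_\lambda\le1$.

We claim that necessarily $v_0=f$. Since $J_0(v_0)\le J_0(f)=0$, the nonnegative function $f-v_0$ has zero upper gradient in $X$, and so it is a $0$-minimizer in every ball. It vanishes almost everywhere outside $B_{18}$. Lemma \ref{lem:elliptic}, applied in large balls, shows that it vanishes almost everywhere.

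Thus $v_\lambda$ is unique for every $\lambda\ge0$, and Lemma \ref{lem:existence} implies that $A(\lambda)=\dashint_{B_2}v_\lambda\dmu$ is continuous on $[0,\infty)$. As $A(0)=1$ and $0\le A\le1$, there is $\lambda>0$ with
\[
A(\lambda)^m=2^{p+1}K\lambda.
\]
Fix this $\lambda$ and write $v=v_\lambda$ and $A=A(\lambda)>0$. Lemma \ref{lem:elliptic} applies with radius $2$ and gives
\begin{equation}\label{eq:flat}
A/H\le v\le HA\quad\text{a.e.\ in }B_2.
\end{equation}

We test \eqref{eq:EL} twice. First take $-\eta^pv$, where $\eta$ is a $2$-Lipschitz cutoff function in $B_2$ that equals $1$ on $B_1$. The left side of \eqref{eq:EL} is then nonnegative, so \eqref{eq:convex} and \eqref{eq:flat} give
\[
\int_{B_1}g_v^p\dmu\le p^p\int_{B_2}v^pg_\eta^p\dmu\le CA^p.
\]
Next take $-h|\varphi|$ with $h>0$. Use $g_{v-h|\varphi|}\le g_v+hg_\varphi$, divide by $ph$ and let $h\to0$ to obtain
\[
\lambda\int_{B_1}v^q|\varphi|\dmu\le\int_{B_1}g_v^{p-1}g_\varphi\dmu\le CA^{p-1}\Bigl(\int_{B_1}g_\varphi^p\dmu\Bigr)^{1/p}.
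\]
By \eqref{eq:flat} and the choice of $\lambda$, we have $\lambda v^q\ge C^{-1}A^{m+q}=C^{-1}A^{p-1}$ in $B_1$. The factor $A^{p-1}$ cancels, and the claim follows.
\end{proof}

\begin{corollary}\label{cor:converse}
The space supports a $(1,p)$-Poincar\'e inequality with $\Lambda=400$ and with $c_P$ depending only on $p,q,c_\mu,c_1,c_2$.
\end{corollary}

\begin{proof}
We may assume that $X$ has more than one point. Let $\rho=\diam(X)/400\in(0,\infty]$.

Suppose first that $r\le\rho$, and scale so that $r=\mu(B_1)=1$. Let $f\in N^{1,p}(B_{10})$ and let $c$ be a median of $f$ in $B_1$. Fix a sign, an integer $n\ge1$ and a cutoff function $\eta$ in $B_{10}$ that equals $1$ on $B_9$. The function
\[
f_n=\eta\min\{(f-c)_\pm,n\}
\]
vanishes on a set $E\subset B_1$ with $\mu(E)\ge\frac12$. By Lemma \ref{lem:existence} there is a $0$-minimizer $h\in f_n+N_0(B_9)$ in $B_9$. Proposition \ref{prop:zero} and the minimality of $h$ give
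\[
\int_{B_9}|h-f_n|\dmu\le C\|g_h+g_{f_n}\|_{L^p(B_9)}\le 2C\|g_f\|_{L^p(B_9)}.
\]
Since $f_n=0$ on $E$, Lemma \ref{lem:elliptic} gives
\[
\esssup_{B_1}h\le H\dashint_Eh\dmu\le2H\int_{B_1}|h-f_n|\dmu.
\]
Hence $\int_{B_1}f_n\dmu\le(1+2H)\int_{B_1}|h-f_n|\dmu\le C\|g_f\|_{L^p(B_9)}$. Let $n\to\infty$ and add the estimates for the two signs. After undoing the scaling we have
\begin{equation}\label{eq:small}
\dashint_{B_r}|f-f_{B_r}|\dmu\le2\dashint_{B_r}|f-c|\dmu\le Cr\Bigl(\dashint_{B_{10r}}g_f^p\dmu\Bigr)^{1/p}.
\end{equation}
By doubling, $B_{10r}$ may be replaced by $B_{400r}$.

For $r>\rho$ we use the usual chaining argument, as in \cite[Lemma 2.4]{EK}. Now $B_{400r}=X$. Let $f\in N^{1,p}(X)$ and $S=\rho\,(\dashint_Xg_f^p\dmu)^{1/p}$. By doubling, $X$ is covered by at most $C$ balls $U_i=B(x_i,\rho/3)$, and every ball of radius at least $\rho/3$ has measure at least $\mu(X)/C$. If $U_i$ meets $U_j$, then both lie in $B(x_i,\rho)$, and \eqref{eq:small} gives $\dashint_{U_j}|f-f_{U_i}|\dmu\le CS$. Since $X$ is connected, each $U_j$ is joined to $U_1$ by a chain of at most $C$ balls of the cover in which consecutive balls meet. Therefore $\dashint_X|f-f_{U_1}|\dmu\le CS$, and so $\dashint_{B_r}|f-f_{B_r}|\dmu\le CS$. As $\rho<r$, this is the required estimate.
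\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:forward} gives $(1)\Rightarrow(2)$ and Corollary \ref{cor:converse} gives $(2)\Rightarrow(1)$, in both cases with the stated dependence of the constants.
\end{proof}

\end{document}
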